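# Preferences Single-Peaked on a Tree: Short Proofs via Pareto Dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A profile may be single-peaked on many trees at once. Peters, Yu, Chan, and Elkind (2022) proved that all of these trees are encoded by a single digraph with strong transitivity properties. We give a short, self-contained proof of this structure theorem, based on an explicit description of the trees: the Pareto optimal candidates span the same subtree in all of them, and every other candidate can be attached to any candidate that dominates it. The description also yields a linear-time recognition algorithm. In addition, we shorten the proofs of two results of Peters et al. on the utilitarian Chamberlin–Courant rule: NP-hardness for Borda scores, and tractability on trees with few leaves.

## 1. Introduction

Many computational problems in voting become easier when the voters' preferences share a common structure. One such structure, due to Demange (1982), is a tree on the candidates along which each voter's preference declines as she moves away from her favorite. How much this helps depends on the shape of the tree. For instance, an optimal Chamberlin–Courant committee can be found efficiently if the tree has few leaves, whereas on arbitrary trees the problem is NP-hard (Peters et al., 2022).

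The tree is usually not part of the input, and it need not be unique, so one has to understand the set of all suitable trees. This is the purpose of the structure theorem of Peters et al. (2022), which we regard as the main theorem of their paper. It says that the suitable trees arise by choosing one outgoing arc at each non-sink vertex of an *attachment digraph*, and that this digraph consists of a rigid core and a transitive periphery. Their algorithms for minimizing the number of leaves, the number of internal vertices, the degree, the diameter and the pathwidth all rest on it.

The attachment digraph is defined by running the leaf-elimination algorithm of Trick (1989) and recording every available choice. Its properties are then derived by tracking the rounds of the algorithm, through a chain of ten statements that includes two inductions.

**Our Contribution.** We define the digraph directly: a Pareto dominated candidate points to its dominators, and a Pareto optimal candidate has at most one outgoing arc, given by a formula. One short lemma shows that this digraph encodes exactly the suitable trees. Transitivity of the periphery is then just transitivity of Pareto dominance. The proof, in Section 3, uses neither elimination rounds nor induction.

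In Section 4 we check that our digraph is the attachment digraph, up to the orientation of the core. Thus we recover the theorem in its original form. In Section 5 we obtain a recognition algorithm that runs in time $O(nm)$ for $n$ voters and $m$ candidates, compared with $O(nm^2)$ for leaf elimination. We are not aware of an earlier linear bound.

Sections 6 and 7 are independent of Sections 3–5 and concern the utilitarian Chamberlin–Courant rule. We replace the two Borda hardness reductions of Peters et al. by a single one without dummy candidates, and we derive their algorithm for few leaves from one identity. The gain here is more modest. We do not revisit their remaining results.

**Related Work.** The attachment digraph first appeared in the conference paper of Peters and Elkind (2016). Escoffier, Spanjaard, and Tydrichová (2020) give a linear programming approach to recognition, whose correctness proof also relies on Trick's procedure. Rong, Li, and Yang (2026) study analogous recognition problems for rankings produced by graph searches.

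Several ingredients of our argument have precedents. Our formula for a Pareto optimal candidate is a form of Trick's rule that a leaf ranked first by some voter must be attached to her second choice. Peters et al. use, in their transitivity proof, that arcs leaving the periphery are unanimous comparisons. Pareto optimal points are a classical topic in location theory on a given tree (Lowe, 1978), and it is well known that they form the subtree spanned by the peaks. Our step is to take dominance as the definition of the digraph and to root all trees at the peak of one voter. The trees in Section 6 are those of Peters et al. with the dummy candidates removed. The idea in Section 7 that committee members separate the tree is also theirs, and for paths it goes back to Betzler, Slinko, and Uhlmann (2013).

## 2. Preliminaries

A *profile* $P$ consists of a strict ranking $\succ_i$ of a set $C$ of $m$ candidates for each voter $i\in N=\{1,\dots,n\}$, where $n\ge1$. We write $\mathrm{top}(i,X)$ for the favorite of $i$ in $X\subseteq C$, and $\mathrm{top}(i)=\mathrm{top}(i,C)$. Candidate $b$ *dominates* $a$ if $b\succ_i a$ for all $i\in N$. The set of dominators of $a$ is denoted by $U(a)$. Dominance is transitive and irreflexive.

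**Preferences that are Single-Peaked on a Tree.** The profile $P$ is *single-peaked on a tree* $T$ with vertex set $C$ if the preference of each voter $i$ strictly decreases along every path that starts at $\mathrm{top}(i)$. Let $\mathcal T(P)$ be the set of such trees. The following facts are standard.

**Proposition 2.1.** *Let $T$ be a tree on $C$.*

*(a) $T\in\mathcal T(P)$ if and only if, for every voter $i$, every $a\ne\mathrm{top}(i)$ has a neighbor that $i$ prefers to $a$.*

*(b) If $T\in\mathcal T(P)$, then each set $\{b: b\succ_i a\}$ is empty or connected in $T$. In particular, no voter ranks an interior vertex of a path below both of its ends.*

*Proof.* If $T\in\mathcal T(P)$, then the predecessor of $a$ on the path from $\mathrm{top}(i)$ is a better neighbor. Conversely, by moving to better neighbors for as long as possible, we trace a path from $a$ to $\mathrm{top}(i)$ along which the preference of $i$ increases. This is the only path between them, so (a) follows. The set in (b) contains the path from $\mathrm{top}(i)$ to each of its members. ∎

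**Digraphs.** Let $D$ be an acyclic digraph on $C$ with a unique sink. An *attachment function* $f$ selects an out-neighbor $f(a)$ of each non-sink vertex $a$. The edges $\{a,f(a)\}$ form a tree $T(f)$, since iterating $f$ always leads to the sink. When $T(f)$ is rooted at the sink, $f$ is its parent function. A vertex of $D$ is *forced* if its out-degree is at most one, and *free* otherwise.

**Multiwinner Elections.** A *scoring function* $\mu:N\times C\to\mathbb Z$ satisfies $\mu(i,a)\ge\mu(i,b)$ whenever $a\succ_i b$. Given $k\in\{1,\dots,m\}$, the *utilitarian Chamberlin–Courant rule* selects the committees $W\subseteq C$ of size $k$ that maximize $\sum_i\mu(i,\mathrm{top}(i,W))$. For Borda scores, this amounts to minimizing the total *cost*, where voter $i$ pays the number of candidates she prefers to $\mathrm{top}(i,W)$.

## 3. Structure of the Set of Trees: The Dominance Digraph

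Our goal is the following theorem. It combines Proposition 7.8, Theorems 7.9 and 7.12, and Proposition 7.13 of Peters et al. (2022), who call property (ii) *circumtransitivity*.

**Theorem 3.1.** *Given a profile $P$ with $\mathcal T(P)\neq\varnothing$, one can compute in time $O(nm^2)$ an acyclic digraph $D$ on $C$ with a unique sink and the following properties.*

*(i) $\mathcal T(P)=\{T(f): f\text{ is an attachment function for }D\}$.*

*(ii) Every arc leaving a forced vertex ends in a forced vertex. If $a,b$ are free and $a\to b\to c$, then $a\to c$.*

*(iii) Every free vertex has two forced out-neighbors that are joined by an arc.*

We use voter 1 as a point of reference. Let $r=\mathrm{top}(1)$, and for $a\ne r$ let
$$S(a)=\{b: b\succ_1 a\}.$$
Note that $U(a)\subseteq S(a)$. Call voter $j$ a *witness* for $a$ if she prefers $a$ to every member of $S(a)$. A candidate with a witness is undominated.

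**Lemma 3.2.** *Root a tree $T\in\mathcal T(P)$ at $r$, and let $\pi(a)$ be the parent of $a\neq r$.*

*(a) If $a$ is dominated, then $\pi(a)\in U(a)$.*

*(b) If $a$ is undominated, then it has a witness, and $\pi(a)=\mathrm{top}(j,S(a))$ for every witness $j$.*

*Proof.* The preference of voter 1 decreases away from the root. So $S(a)$ contains $\pi(a)$ and is disjoint from the subtree $T_a$ rooted at $a$.

Suppose that a voter $j$ prefers $a$ to $\pi(a)$. Then $\mathrm{top}(j)\in T_a$, since otherwise her path to $a$ would pass through $\pi(a)$. Hence the path from $\mathrm{top}(j)$ to any member of $S(a)$ visits $a$ and then $\pi(a)$. It follows that $j$ is a witness for $a$ and that $\mathrm{top}(j,S(a))=\pi(a)$.

If $a$ is dominated, it has no witness, so no voter prefers $a$ to $\pi(a)$. This is (a). If $a$ is undominated, some voter does prefer $a$ to $\pi(a)$, and is therefore a witness. Since every witness prefers $a$ to $\pi(a)$, we obtain (b). ∎

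The lemma tells us which arcs to draw.

**Definition 3.3.** Suppose $\mathcal T(P)\ne\varnothing$. The *dominance digraph* $D$ has an arc from each dominated candidate $a$ to every member of $U(a)$. From each undominated candidate $a\ne r$ it has a single arc, to
$$g(a)=\mathrm{top}(j,S(a)),\qquad\text{where $j$ is the first witness for $a$.}$$

Observe that $g(a)$ is undominated: a dominator would belong to $S(a)$, and $j$ would prefer it to $g(a)$.

*Proof of Theorem 3.1.* The definition can be evaluated in time $O(nm)$ per candidate. Every arc leads upwards in the ranking of voter 1, and every $a\ne r$ has an outgoing arc. So $D$ is acyclic and $r$ is its only sink.

(i) By Lemma 3.2, the parent function of any tree in $\mathcal T(P)$ is an attachment function.

Conversely, let $f$ be an attachment function, and fix some $T\in\mathcal T(P)$. Given a voter $i$ and a candidate $a\ne\mathrm{top}(i)$, we need a neighbor of $a$ in $T(f)$ that $i$ prefers to $a$. If $a$ is dominated, take $f(a)$. Otherwise, take a neighbor $b$ of $a$ in $T$ with $b\succ_i a$. Neither of $a,b$ dominates the other, so by Lemma 3.2 the one that is the child, say $c$, is undominated. Thus $\{a,b\}=\{c,g(c)\}$, which is an edge of $T(f)$. By Proposition 2.1(a), $T(f)\in\mathcal T(P)$.

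(ii) A vertex $a$ is forced exactly when $|U(a)|\le1$. An arc leaving such a vertex ends in an undominated vertex: we have seen this for $g(a)$, and $U(a)=\{b\}$ implies $U(b)=\varnothing$ by transitivity. If $a,b$ are free and $a\to b\to c$, then $c$ dominates $b$ and $b$ dominates $a$, so $a\to c$.

(iii) Let $a$ be free, and let $b\succ_1 c$ be the two members of $U(a)$ that voter 1 likes best. By transitivity, $U(b)=\varnothing$ and $U(c)\subseteq\{b\}$, so both are forced. In any $T\in\mathcal T(P)$, the set $U(a)$ is an intersection of subtrees by Proposition 2.1(b), so it is a subtree. Its vertex closest to the root is $b$, and hence it contains $\pi(c)$. As $\pi(c)\succ_1c$, we get $\pi(c)=b$. By Lemma 3.2, $c\to b$ is an arc. ∎

Distinct attachment functions give distinct trees, so the counting formula of Peters et al. takes the following form.

**Corollary 3.4.** *If $\mathcal T(P)\ne\varnothing$, then $|\mathcal T(P)|=\prod_{a\in C}\max\{1,|U(a)|\}$.*

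**Example 3.5.** Consider the votes $a\succ_1b\succ_1c\succ_1d\succ_1e$ and $c\succ_2b\succ_2d\succ_2a\succ_2e$. The undominated candidates are $a,b,c$, with $g(b)=a$ and $g(c)=b$. Further, $U(d)=\{b,c\}$ and $U(e)=\{a,b,c,d\}$. So there are eight suitable trees, each containing the path $a,b,c$.

## 4. Recovering the Attachment Digraph

Theorem 3.1 provides the properties on which the algorithms of Peters et al. are based. However, they state it for the output of one particular procedure, and we now show that this version follows.

Their procedure starts with $X=C$ and repeats the following round while $|X|\ge3$. Let $L$ be the set of candidates that some voter ranks last in $X$. For $a\in L$, let $B_i(a)$ consist of the second choice of $i$ in $X$ if $a=\mathrm{top}(i,X)$, and let $B_i(a)=\{b\in X:b\succ_ia\}$ otherwise. Draw arcs from $a$ to all of $B(a)=\bigcap_iB_i(a)$, and then delete $L$ from $X$. If two candidates remain at the end, join them by an arc in either direction. The result is the *attachment digraph* $D^*$.

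By Theorem 3.1, the arcs leaving forced vertices of $D$ form a tree on the forced vertices, which is contained in every member of $\mathcal T(P)$. We call it the *forced tree*.

**Proposition 4.1.** *If $\mathcal T(P)\neq\varnothing$, then $D^*$ is obtained from $D$ by orienting the forced tree towards one of its vertices. Consequently, Theorem 3.1 holds for $D^*$.*

*Proof.* Fix $T\in\mathcal T(P)$. Initially, $X$ is a subtree of $T$ that contains the dominators of all its members. Consider a round in which this holds, and let $a\in L$. By Proposition 2.1(b), $a$ is a leaf of $X$. Its neighbor $b$ in $X$ is not a leaf, so $b\notin L$. No dominator of a member of $X$ lies in $L$ either, so the property persists.

For each $c\in X\setminus\{a,b\}$, no voter ranks $b$ last among $a,b,c$. Hence $b\in B(a)$. There are two cases.

- Nobody ranks $a$ first in $X$. Then $B(a)=U(a)\ne\varnothing$, so $a$ has the same outgoing arcs as in $D$.
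- Somebody ranks $a$ first in $X$. Then $a$ is undominated and $B(a)=\{b\}$. Since somebody also ranks $a$ last, neither of $a,b$ dominates the other. So by Lemma 3.2, the edge $\{a,b\}$ belongs to the forced tree.

The final set $X$ is a subtree with one or two vertices. These have at most one dominator each, so they are forced. Thus all free vertices keep their arcs, and all forced vertices but one receive a single arc along the forced tree. There are no directed cycles, because the arcs drawn in a round end in $X\setminus L$. So the forced tree is oriented towards its one vertex without an outgoing arc.

Such a reorientation preserves the trees $T(f)$, the sets of forced and free vertices, and properties (ii) and (iii). ∎

## 5. Recognition in Linear Time

To find one suitable tree, it suffices to find one dominator of each dominated candidate.

**Theorem 5.1.** *In time $O(nm)$ one can decide whether $\mathcal T(P)\ne\varnothing$ and, if so, output a tree in $\mathcal T(P)$.*

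*Proof.* For $a\ne r$, define $f(a)$ as follows. If $a$ has a witness, let $f(a)=\mathrm{top}(j,S(a))$ for the first witness $j$. Otherwise, for each voter $j$ let
$$w_j(a)=\mathrm{top}(1,\{b:b\succ_ja\}),$$
which lies in $S(a)$ because $j$ is not a witness. Let $f(a)$ be the candidate that voter 1 ranks lowest among $w_1(a),\dots,w_n(a)$. In both cases $f(a)\in S(a)$, so the edges $\{a,f(a)\}$ form a tree. We accept if this tree passes the test of Proposition 2.1(a).

Fix a voter $j$. One scan of vote 1 gives $\mathrm{top}(j,S(a))$ for all $a$, and thereby tells us for which candidates $j$ is a witness. One scan of vote $j$ gives all $w_j(a)$. The test also takes time $O(m)$ per voter.

It remains to show that we accept if there is some $T\in\mathcal T(P)$. By Theorem 3.1(i), it is enough to check that $f(a)\in U(a)$ whenever $a$ has no witness. In this case $\pi(a)\in U(a)$ by Lemma 3.2. So the subtree $\{b:b\succ_ja\}$ contains the path from $\pi(a)$ up to its vertex closest to the root, which is $w_j(a)$. The deepest of the vertices $w_j(a)$ is $f(a)$, and it lies on all $n$ of these paths. Hence it dominates $a$. ∎

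## 6. Hardness of Utilitarian Chamberlin–Courant

We now turn to winner determination. The next statement comprises Theorems 4.1 and A.1 of Peters et al. (2022).

**Theorem 6.1.** *Given a profile that is single-peaked on a tree, it is NP-complete to decide whether some committee of size $k$ has Borda cost at most $B$. This holds even for trees of diameter 4 and pathwidth 2, and also for trees of maximum degree 3.*

*Proof.* Membership in NP is clear. We reduce from the NP-complete problem of deciding whether a graph $G=(V,E)$ has an independent set of size $t\geq 1$ (Garey & Johnson, 1979). Let $p=|V|\ge3$ and $q=|E|$. Orient the edges arbitrarily, and let $d(v)$ be the out-degree of $v$.

The tree consists of a *hub* $H$ and, for each $v\in V$, a vertex $y_v$ adjacent to the hub and a leaf $z_v$ adjacent to $y_v$. If the hub is a single vertex, the tree has diameter 4 and pathwidth 2. If it is a path on $p$ vertices, each carrying one $y_v$, the maximum degree is 3. Put
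$$h=|H|,\qquad M=p+q(h+1),\qquad k=p,\qquad B=(p+1)M-t.$$
The voters are as follows, with $H$ listed from one end to the other:

| | number of voters | ranking begins with |
|---|---|---|
| for each $v\in V$ | $M$ | $y_v\succ z_v$ |
| for each $v\in V$ | $M+d(v)+1$ | $z_v\succ y_v$ |
| for each $(u,v)\in E$ | $1$ | $H\succ y_u\succ y_v\succ z_u$ |

We complete each ranking by repeatedly appending a neighbor of a candidate already ranked. By Proposition 2.1(a), the profile is single-peaked on the tree.

Let $|W|=p$. The voters of $v$ pay at least $M(2-|W\cap\{y_v,z_v\}|)$, and at least $2M$ more than this if the intersection is empty. So if $W$ misses a pair $\{y_v,z_v\}$, its cost is at least $(p+2)M>B$.

Otherwise, $W$ consists of exactly one candidate from each pair. Let $I=\{v:z_v\in W\}$, let $x$ be the indicator vector of $I$, and let $e(I)$ count the edges inside $I$. The cost of $W$ is
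$$\sum_{v\in V}\bigl(M+(d(v)+1)(1-x_v)\bigr)+\sum_{(u,v)\in E}(h+x_u+x_ux_v)=(p+1)M-\bigl(|I|-e(I)\bigr).$$
Thus cost at most $B$ is attainable if and only if $|I|-e(I)\ge t$ for some $I\subseteq V$. An independent set of size $t$ satisfies this inequality. Conversely, deleting one endpoint of each edge inside such a set $I$ leaves an independent set of size at least $t$. ∎

## 7. Utilitarian Chamberlin–Courant on Trees with Few Leaves

The last result is Theorem 5.1 of Peters et al. (2022). In place of their rooted anti-chains, we split the tree at one committee member at a time.

**Theorem 7.1.** *Given $P$ and a tree $T\in\mathcal T(P)$ with $\lambda$ leaves, an optimal committee of size $k$ can be found in time $\mathrm{poly}(n,m^\lambda,k^\lambda)$, for any scoring function.*

*Proof.* For a subtree $X$, let $\partial X$ be the set of vertices outside $X$ that have a neighbor in $X$. For $W\subseteq X$, put
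$$\mathrm{val}(X,W)=\sum_{i:\ \mathrm{top}(i)\in X}\mu\bigl(i,\mathrm{top}(i,W\cup\partial X)\bigr),$$
with $\mathrm{val}(C,\varnothing)=-\infty$. Let $\mathrm{opt}(X,\ell)$ be the maximum of this value over $|W|\le\ell$. We seek $\mathrm{opt}(C,k)$, since enlarging a committee never lowers its score.

Let $c\in W$, and let $X_1,\dots,X_d$ be the components of $X-c$. Then $\partial X_j\subseteq W\cup\partial X$. A voter with peak in $X_j$ prefers some member of $\partial X_j$ to any candidate outside $X_j\cup\partial X_j$, because her path to that candidate crosses $\partial X_j$. Hence
$$\mathrm{val}(X,W)=\sum_{i:\ \mathrm{top}(i)=c}\mu(i,c)+\sum_{j=1}^d\mathrm{val}(X_j,W\cap X_j).$$
So $\mathrm{opt}(X,\ell)$ is the maximum of $\mathrm{val}(X,\varnothing)$ and the quantities
$$\sum_{i:\ \mathrm{top}(i)=c}\mu(i,c)+\sum_{j=1}^d\mathrm{opt}(X_j,\ell_j),$$
where $c\in X$ and the integers $\ell_j\ge0$ sum to at most $\ell-1$.

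A subtree is spanned by at most $\lambda$ of its vertices, so there are at most $m^\lambda$ subtrees. Also $d\le\lambda$, so there are at most $k^\lambda$ choices of $(\ell_1,\dots,\ell_d)$ for each $c$. Evaluating the recurrence in order of increasing $|X|$, and recording the maximizers, gives an optimal committee within the stated time. ∎

## 8. Conclusions

The trees on which a profile is single-peaked agree on the Pareto optimal candidates, and differ only in which dominator each remaining candidate is attached to. This description accounts for the properties of the attachment digraph, and it allows one tree to be found in linear time. It would be interesting to know whether a tree with the fewest leaves can be found equally fast, and whether a similar description exists for rankings with ties.
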